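\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\title[Column-row property]{A short proof of the column-row property for complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hartz proved that on a complete Pick space, the row norm of a sequence of multipliers
  never exceeds its column norm. We give a short, self-contained proof of this theorem.
  It consists of one finite dimensional extremal problem, used first for rows and then
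  for columns. The same argument gives the column-matrix property for spaces with a
  complete Pick factor, and a commutative proof that every element of the weak product
  of a complete Pick space is a single product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

Let $\cH$ be a reproducing kernel Hilbert space with multiplier algebra $\Mult(\cH)$.
A finite or infinite sequence $(\varphi_i)$ in $\Mult(\cH)$ can be made to act in two ways:
\begin{equation*}
  h \mapsto \begin{bmatrix} \varphi_1 h \\ \varphi_2 h \\ \vdots \end{bmatrix}
  \qquad \text{and} \qquad
  \begin{bmatrix} h_1 \\ h_2 \\ \vdots \end{bmatrix} \mapsto \sum_i \varphi_i h_i .
\end{equation*}
We call $(\varphi_i)$ a \emph{contractive column} if the first map is a contraction from $\cH$
to $\bigoplus_i \cH$, and a \emph{contractive row} if the second is a contraction from
$\bigoplus_i \cH$ to $\cH$.

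\begin{defn}
  The space $\cH$ has the \emph{column-row property with constant $c$} if the row operator
  of every contractive column has norm at most $c$.
\end{defn}

Trent \cite{Trent} established this property for the Dirichlet space, with $c = \sqrt{18}$,
in his work on the corona problem. Aleman, Hartz, \mcc\ and Richter \cite{AHMRweak} did so
for the Drury--Arveson space $H^2_d$ with $d < \infty$, with a constant depending on $d$.
Both are complete Pick spaces (see Subsection \ref{ss:CNP}), and Hartz
\cite[Theorem 1.2]{Hartz} obtained the sharp result for this entire class.
By contrast, Augat, Jury and Pascoe \cite{AJP} showed that no constant works in the full Fock space.

The purpose of this note is to give an elementary proof of Hartz's theorem.

\begin{thm}[Hartz]
  \label{thm:main}
  If $\cH$ is a normalized complete Pick space, then every contractive column of multipliers
  of $\cH$ is a contractive row.
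\end{thm}

The proof in \cite{Hartz}, which is the only earlier one we know of, is an induction on
the number of points, modeled on the Schur algorithm. Each step applies automorphisms of
the ball to the domain and to the range of the multiplier, factors it by Leech's theorem, and
takes a Schur complement. To close the induction, one passes from columns to matrices by
means of a factorization theorem of Jury and Martin \cite[Theorem 1.1]{JM}. That theorem
in turn rests on the Beurling theorem for the full Fock space \cite{AP,DP}.

The proof in Section \ref{sec:proof} uses none of these tools. Besides the form of the kernel and the
usual positivity test for multipliers, it needs only the Cauchy--Schwarz inequality and the
existence of a maximum on a compact set.

Several ingredients have precedents. The reduction to finite sets is also the first step in
\cite{Hartz}. The statement of Proposition \ref{prop:factor} is a special case of the theorem
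of Jury and Martin, although the proof given here is different. Selecting a factor by maximizing its
point values is a classical way to find outer functions, and it is how free outer functions
are defined in \cite{AHMRfree}. What appears to be new is to maximize over all ways of writing a
function as a sum of products, which forces the sum to collapse to one term.

\subsection{Applications}

For the consequences of Theorem \ref{thm:main} concerning weak products, interpolating
sequences and extreme points, we refer to \cite{Hartz}. In Section \ref{sec:applications}, we
show that two further results of that paper come directly out of our argument. One is the
column-matrix property for spaces with a complete Pick factor. The other is the factorization
of weak products, due to Jury and Martin \cite{JM} in combination with \cite{Hartz}.
The survey \cite{Survey} points out that no commutative proof of this factorization was known.

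\section{Preliminaries}

\subsection{Kernels and multipliers}

Let $\cH_1, \cH_2$ be reproducing kernel Hilbert spaces on a set $X$ with kernels $K_1,K_2$.
A function $\Phi$ from $X$ to the $m \times n$ matrices is a contractive multiplier from
$\cH_1 \otimes \bC^n$ to $\cH_2 \otimes \bC^m$ if and only if
\begin{equation}
  \label{eqn:test}
  (z,w) \mapsto K_2(z,w) I_m - K_1(z,w) \Phi(z) \Phi(w)^*
  \quad \text{is a positive kernel.}
\end{equation}
This standard test is the inequality $M_\Phi M_\Phi^* \le I$ for the multiplication operator
$M_\Phi$, written out on kernel functions; see \cite{AM02,PR}.
For $Y \subset X$, let $\cH|_Y$ be the space on $Y$ whose kernel is the restriction of the
kernel of $\cH$. By \eqref{eqn:test}, a function is a contractive multiplier if and only if its
restrictions to all finite subsets are.

\subsection{Complete Pick spaces and normalization}
\label{ss:CNP}

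A \emph{normalized complete Pick space} is a reproducing kernel Hilbert space $\cH$ on a set $X$
with kernel
\begin{equation}
  \label{eqn:CNP}
  K(z,w) = \frac{1}{1 - \langle b(z), b(w) \rangle},
\end{equation}
where $b$ maps $X$ into the open unit ball of a Hilbert space and $b(z_0) = 0$ for some
$z_0 \in X$. By the McCullough--Quiggin--Agler--\mcc\ theorem \cite[Theorem 3.1]{AM00}, this
agrees with the definition through Pick interpolation. Every irreducible complete Pick
kernel has the form $\delta(z) \overline{\delta(w)} K(z,w)$ with such a $K$ and a nowhere
vanishing function $\delta$. The factor $\delta$ has no effect on \eqref{eqn:test}, so
Theorem \ref{thm:main} covers those spaces too.

Note that $1 = K(\cdot,z_0) \in \cH$, so that $\Mult(\cH) \subset \cH$. Also, \eqref{eqn:test}
with $z = w$ shows that a contractive multiplier $\theta$ satisfies $|\theta| \le 1$ on $X$.
The complete Pick property will enter only through the following well-known division lemma.

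\begin{lem}
  \label{lem:division}
  Suppose that $b = (b_1,\ldots,b_d)$ takes values in $\bC^d$. Then $(b_k)$ is a contractive row,
  and every $f \in \cH$ with $f(z_0) = 0$ can be written as
  \begin{equation*}
    f = \sum_{k=1}^d b_k g_k, \quad \text{where } g_k \in \cH \text{ and }
    \sum_{k=1}^d \|g_k\|^2 \le \|f\|^2.
  \end{equation*}
\end{lem}

\begin{proof}
  Since $K(z,w)(1 - \langle b(z),b(w) \rangle) = 1$, the test \eqref{eqn:test} shows that the row
  operator $B$ of $(b_k)$ is a contraction. The same identity gives
  $B B^* K(\cdot,w) = K(\cdot,w) - 1$. Hence $B B^* f = f - f(z_0)$ for all $f \in \cH$,
  and we may take $(g_k) = B^* f$.
\end{proof}

\section{Proof of main result}
\label{sec:proof}

\subsection{Brief outline}

We must show that $f = \sum_i \varphi_i f_i$ has norm at most $1$ if $(\varphi_i)$ is a
contractive column and $\sum_i \|f_i\|^2 \le 1$. This is obvious if the sum has one term.
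We therefore fix $f$ and vary the sum, making the values of the $f_i$ as large as possible.
After a unitary change of coordinates, all $f_i$ but the first vanish at $z_0$.
A non-zero $f_i$ that vanishes at $z_0$ can be enlarged by moving a factor from $f_i$ to
$\varphi_i$. So at the maximum, only one term is left.

We run this argument twice. For rows, the factor to be moved is the row $(b_k)$ from
Lemma \ref{lem:division}. The outcome is a scalar factor, and a scalar factor can be moved
into a column.

\subsection{Reductions}
\label{ss:red}

It is enough to prove Theorem \ref{thm:main} for finite sequences and finite sets $X$.
Indeed, let $(\varphi_i)$ be a contractive column on $\cH$. For each $N$ and each finite set
$Y \subset X$ containing $z_0$, the restrictions of $\varphi_1,\ldots,\varphi_N$ form a contractive
column on the normalized complete Pick space $\cH|_Y$. If they always form a contractive row,
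then \eqref{eqn:test} gives $\sum_{i=1}^N M_{\varphi_i} M_{\varphi_i}^* \le I$ on $\cH$, and we
let $N \to \infty$.

For the rest of this section, \emph{the set $X$ is finite}. Then $\cH$ and $\Mult(\cH)$ are finite
dimensional, and we may assume that $b$ takes values in $\bC^d$ for some finite $d$.

\subsection{Maximal representations}

A \emph{representation} of $f \in \cH$ is an identity
\begin{equation*}
  f = \sum_{i=1}^N \varphi_i f_i, \quad \text{where } \varphi_i \in \Mult(\cH), \ f_i \in \cH
  \text{ and } \sum_{i=1}^N \|f_i\|^2 \le 1.
\end{equation*}
The length $N$ is arbitrary. We speak of a \emph{row representation} or a
\emph{column representation} if $(\varphi_i)$ is a contractive row or a contractive column,
respectively. The \emph{mass} of the representation is
\begin{equation*}
  \sum_{z \in X} \sum_{i=1}^N |f_i(z)|^2 .
\end{equation*}

\begin{lem}
  \label{lem:maximal}
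  If $f$ has a row representation, then among all its row representations there is one of maximal
  mass in which $f_i(z_0) = 0$ for all $i \ge 2$. The same holds for column representations.
\end{lem}

\begin{proof}
  Write a representation as $f = \Phi F$, where
  $\Phi = \begin{bmatrix} \varphi_1 & \cdots & \varphi_N \end{bmatrix}$ and
  $F = \begin{bmatrix} f_1 & \cdots & f_N \end{bmatrix}^T$.
  For a scalar unitary matrix $U$, the identity $f = (\Phi U^*)(U F)$ is a representation of the
  same kind and of the same mass.

  Let $n = |X|$. The vectors $F(z)$, $z \in X$, span a space of dimension at most $n$, so a suitable
  $U$ makes $f_i = 0$ for $i > n$. Deleting these terms, or adding zero terms if $N < n$, we see that
  every possible mass occurs with $N = n$. The representations of $f$ of the given kind with $N = n$
  form a compact subset of $\Mult(\cH)^n \times \cH^n$, so one of them has maximal mass.
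  One more unitary turns $F(z_0)$ into a multiple of the first basis vector.
\end{proof}

\subsection{Factorization}

We first apply Lemma \ref{lem:maximal} to rows.

\begin{prop}
  \label{prop:factor}
  Every non-zero $f \in \cH$ factors as $f = \theta u$, where $\theta$ is a contractive multiplier
  and $u \in \cH$ satisfies $\|u\| \le \|f\|$ and $u(z_0) \neq 0$.
\end{prop}

\begin{proof}
  We may assume that $\|f\| = 1$, so that $f = 1 \cdot f$ is a row representation.
  Let $f = \sum_i \varphi_i f_i$ be a row representation as in Lemma \ref{lem:maximal}.

  Suppose that $f_j \neq 0$ and $f_j(z_0) = 0$ for some $j$. Write $f_j = \sum_k b_k g_k$ as in
  Lemma \ref{lem:division}, and replace the term $\varphi_j f_j$ with the $d$ terms
  $(\varphi_j b_k) g_k$. The result is a row representation of $f$, because
  $\sum_k \|g_k\|^2 \le \|f_j\|^2$ and the new row is the old row multiplied on the right by the
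  contractive multiplier
  \begin{equation*}
    I_{j-1} \oplus \begin{bmatrix} b_1 & \cdots & b_d \end{bmatrix} \oplus I_{N-j}.
  \end{equation*}
  By the Cauchy--Schwarz inequality,
  \begin{equation*}
    |f_j(z)|^2 \le \|b(z)\|^2 \sum_k |g_k(z)|^2 \qquad (z \in X).
  \end{equation*}
  Since $\|b(z)\| < 1$ and $f_j \neq 0$, the mass has strictly increased, a contradiction.

  Thus no non-zero $f_j$ vanishes at $z_0$. It follows that $f = \varphi_1 f_1$ and that
  $f_1(z_0) \neq 0$. Take $\theta = \varphi_1$ and $u = f_1$.
\end{proof}

\subsection{Proof of the main result}

Now we apply Lemma \ref{lem:maximal} to columns.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Subsection \ref{ss:red}, it suffices to show that $\|f\| \le 1$ whenever $f$ has a column
  representation. Let $f = \sum_i \varphi_i f_i$ be a column representation as in
  Lemma \ref{lem:maximal}.

  Suppose that $f_j \neq 0$ for some $j \ge 2$. Write $f_j = \theta u$ as in
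  Proposition \ref{prop:factor}, and replace the term $\varphi_j f_j$ with $(\theta \varphi_j) u$.
  The result is a column representation of $f$, because $\|u\| \le \|f_j\|$ and
  \begin{equation}
    \label{eqn:absorb}
    \|\theta \varphi_j h\| \le \|\varphi_j h\| \qquad (h \in \cH).
  \end{equation}
  But $|f_j| \le |u|$ on $X$ and $f_j(z_0) = 0 \neq u(z_0)$, so the mass has strictly increased,
  a contradiction.

  Hence $f = \varphi_1 f_1$, and so $\|f\| \le \|f_1\| \le 1$.
\end{proof}

\begin{rem}
  The factor $\theta$ arrives on the right of $\varphi_j$, whereas \eqref{eqn:absorb} needs it on the left.
  This use of commutativity has no counterpart in the full Fock space, where the theorem is false \cite{AJP}.
\end{rem}

The following example shows how a sum collapses.

\begin{exa}
  In $H^2_2$, or its restriction to a finite set containing the origin, $(z_1,z_2)/\sqrt{2}$ is a
  contractive column. Moving the factors $z_1$ and $z_2$ into this column and then applying a unitary gives
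  \begin{equation*}
    \frac{z_1}{\sqrt2} \cdot \frac{z_1}{\sqrt2} + \frac{z_2}{\sqrt2} \cdot \frac{z_2}{\sqrt2}
    = \frac{z_1^2}{\sqrt2} \cdot \frac{1}{\sqrt2} + \frac{z_2^2}{\sqrt2} \cdot \frac{1}{\sqrt2}
    = \frac{z_1^2 + z_2^2}{2} \cdot 1 + \frac{z_1^2 - z_2^2}{2} \cdot 0 .
  \end{equation*}
  All three expressions are column representations, and the last has only one non-zero term.
\end{exa}

\section{Further applications}
\label{sec:applications}

The proof of Theorem \ref{thm:main} used only three features of the condition that $(\varphi_i)$ be a
contractive column.
\begin{enumerate}
  \item It survives unitary changes of coordinates, deleting entries, and adding zero entries.
  \item For each fixed length, it defines a compact set.
  \item It survives multiplying one entry by a contractive multiplier of $\cH$.
\end{enumerate}
On a finite set, any condition with these features therefore lets us collapse $\sum_i \varphi_i f_i$
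to a single term. We give two instances. The set $X$ is now arbitrary again.

\subsection{Spaces with a complete Pick factor}

The next result is from \cite[Section 3]{Hartz}. For $\mathcal{K} = \cH$, it is the column-matrix property.

\begin{thm}
  Let $\cH$ be a normalized complete Pick space on $X$ with kernel $K$, and let $\mathcal{K}$ be a
  reproducing kernel Hilbert space on $X$ with kernel $L$ such that $L/K$ is positive.
  Let $\varphi_{ji}$, where $1 \le j \le M$ and $1 \le i \le N$, be multipliers from $\cH$ to $\mathcal{K}$ with
  \begin{equation*}
    \sum_{i,j} \|\varphi_{ji} h\|_{\mathcal{K}}^2 \le \|h\|_{\cH}^2 \qquad (h \in \cH).
  \end{equation*}
  Then the matrix $[\varphi_{ji}]$ is a contractive multiplier from $\cH \otimes \bC^N$ to
  $\mathcal{K} \otimes \bC^M$.
\end{thm}

\begin{proof}
  By \eqref{eqn:test}, we may assume that $X$ is finite. Consider representations
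  $f = \sum_i \varphi_i f_i$ of $f \in \mathcal{K} \otimes \bC^M$ in which $\sum_i \|f_i\|_{\cH}^2 \le 1$
  and the $\varphi_i$ are multipliers from $\cH$ to $\mathcal{K} \otimes \bC^M$ with
  $\sum_i \|\varphi_i h\|^2 \le \|h\|^2$ for all $h \in \cH$. The columns of the given matrix satisfy
  this condition. Features (1) and (2) are clear. Feature (3) holds because contractive multipliers of
  $\cH$ are contractive multipliers of $\mathcal{K}$, by \eqref{eqn:test} and the Schur product theorem.
  So every $f$ with such a representation has one with a single term, and therefore $\|f\| \le 1$.
\end{proof}

\subsection{Weak product spaces}

The weak product $\cH \odot \cH$ consists of the functions $h = \sum_{i=1}^\infty g_i f_i$ with
$f_i,g_i \in \cH$ and $\sum_i \|g_i\| \|f_i\| < \infty$. The norm of $h$ is the infimum of these sums.
The following is \cite[Theorem 1.3]{Hartz}, where it is deduced from Theorem \ref{thm:main} and \cite{JM}.

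\begin{thm}
  If $\cH$ is a normalized complete Pick space, then each $h \in \cH \odot \cH$ is a product
  $h = g f$ of two functions in $\cH$ with $\|g\| \|f\| = \|h\|_{\cH \odot \cH}$.
\end{thm}

\begin{proof}
  We may assume that $\|h\|_{\cH \odot \cH} = 1$. Truncating and rescaling nearly optimal expansions of $h$,
  we obtain functions $h_m$ that converge pointwise to $h$, each of which is a finite sum
  $\sum_i g_i f_i$ with $\sum_i \|g_i\|^2 \le 1$ and $\sum_i \|f_i\|^2 \le 1$.

  Let $Y \subset X$ be a finite set containing $z_0$. Restriction maps the closed unit ball of $\cH$ onto
  that of $\cH|_Y$, and in $\cH|_Y$ the condition $\sum_i \|g_i\|^2 \le 1$ has features (1)--(3).
  Hence there are $g_{m,Y}$ and $f_{m,Y}$ in the closed unit ball of $\cH$ whose product agrees with $h_m$
  on $Y$. Let $(g,f)$ be a weak cluster point of the net $(g_{m,Y},f_{m,Y})$ as $m$ and $Y$ increase.
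  Then $h = g f$ and $\|g\| \|f\| \le 1$. The reverse inequality holds by the definition of the norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM00}
J. Agler and J. E. \mcc, \emph{Complete Nevanlinna--Pick kernels},
J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{AM02}
J. Agler and J. E. \mcc, \emph{Pick interpolation and Hilbert function spaces},
Graduate Studies in Mathematics, vol.~44, American Mathematical Society, 2002.

\bibitem{AHMRweak}
A. Aleman, M. Hartz, J. E. \mcc\ and S. Richter, \emph{Weak products of complete Pick spaces},
Indiana Univ. Math. J. \textbf{70} (2021); arXiv:1804.10693.

\bibitem{AHMRfree}
A. Aleman, M. Hartz, J. E. \mcc\ and S. Richter, \emph{Free outer functions in complete Pick spaces},
Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2203.08179.

\bibitem{AP}
A. Arias and G. Popescu, \emph{Factorization and reflexivity on Fock spaces},
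Integral Equations Operator Theory \textbf{23} (1995), 268--286.

\bibitem{AJP}
M. Augat, M. T. Jury and J. E. Pascoe, \emph{Effective noncommutative Nevanlinna--Pick interpolation
in the row ball, and applications}, J. Math. Anal. Appl. \textbf{492} (2020).

\bibitem{DP}
K. R. Davidson and D. R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras},
Proc. London Math. Soc. (3) \textbf{78} (1999), 401--430.

\bibitem{Hartz}
M. Hartz, \emph{Every complete Pick space satisfies the column-row property},
Acta Math. \textbf{231} (2023); arXiv:2005.09614.

\bibitem{Survey}
M. Hartz, \emph{An invitation to the Drury--Arveson space}, in: Lectures on analytic function spaces
and their applications, Fields Institute Monographs, Springer, 2023; arXiv:2204.01559.

\bibitem{JM}
M. T. Jury and R. T. W. Martin, \emph{Factorization in weak products of complete Pick spaces},
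Bull. Lond. Math. Soc. \textbf{51} (2019); arXiv:1806.05268.

\bibitem{PR}
V. I. Paulsen and M. Raghupathi, \emph{An introduction to the theory of reproducing kernel Hilbert spaces},
Cambridge Studies in Advanced Mathematics, vol.~152, Cambridge University Press, 2016.

\bibitem{Trent}
T. T. Trent, \emph{A corona theorem for multipliers on Dirichlet space},
Integral Equations Operator Theory \textbf{49} (2004), 123--139.

\end{thebibliography}

\end{document}
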